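# A periodic variety of groups with one two-variable identity and unsolvable identity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman constructed a finitely based variety of groups with unsolvable identity problem. We show that such a variety can be periodic and can be defined by a single identity in two variables. The word problem is unsolvable already in its free group of rank two. We deduce that no algorithm decides whether two identities in two variables are equivalent, even when one of them is fixed and both imply the same finite exponent.

## 1. Introduction

A variety of groups is called *finitely based* if it can be defined by finitely many identities (see [Ne67]). It is called *periodic* if it satisfies an identity $x^e=1$ with $e\ge1$. The variety defined by this identity alone is the *Burnside variety* $\mathfrak B_e$.

The *identity problem* for a variety $\mathfrak V$ asks for an algorithm that decides whether a given identity holds in $\mathfrak V$. For identities in $r$ variables, this is the word problem in the free group $F_r(\mathfrak V)$ of rank $r$ of the variety.

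A group is called *finitely presented in* $\mathfrak V$ if it is the quotient of some $F_d(\mathfrak V)$, $d<\infty$, by the normal closure of a finite set.

Mal'cev asked whether the identity problem is solvable in every finitely based variety of groups. Kleiman showed that it is not.

**Theorem [Kl79].** *There is a finitely based soluble variety of groups with unsolvable identity problem.*

Multiplying identities written in disjoint sets of variables turns any finite basis into one identity. So one identity suffices in this theorem (cf. [OSh22]), at the cost of many variables. Two questions remain.

- **Q1)** Is the identity problem solvable in every finitely based *periodic* variety of groups?
- **Q2)** Is it solvable in every variety defined by *one identity in two variables*?

To my recollection, Q1) is among the open problems of the survey [KS95]. I know of no earlier answer to either question. The closest result for periodic groups is due to Kharlampovich.

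**Theorem [Kh95].** *For some integer $e\ge2$ there is a group that is finitely presented in $\mathfrak B_e$ and has unsolvable word problem.*

This does not answer Q1). A defining relation is imposed on one tuple of elements, whereas an identity is imposed on all tuples. The free groups of $\mathfrak B_e$ themselves have solvable word problem for odd $e\ge665$ [Ad79].

We answer both questions negatively with one example. Write $F_2(w)$ for the free group of rank two of the variety defined by $w=1$. We prove the following.

- **C1)** *There is a word $w(x,y)$ such that the identity $w=1$ defines a periodic variety and $F_2(w)$ has unsolvable word problem.*
- **C2)** *For this $w$, no algorithm decides whether a given identity $w'(x,y)=1$ is equivalent to $w=1$, or whether $F_2(w')\simeq F_2(w)$.*

Thus the fully invariant closure of one element of the free group of rank two can be non-recursive. The normal closure of one element is always recursive, by Magnus' theorem [Mag32].

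Both statements come from a general reduction.

**Main Theorem.** *Let $P$ be finitely presented in $\mathfrak B_e$, $e\ge2$, with generators $a_1,\dots,a_d$. Then there are a word $w(x,y)$, an integer $M\ge1$ and an algorithm transforming each word $g(a_1,\dots,a_d)$ into a word $u_g(x,y)$ such that*

- **T1)** *the identity $w=1$ implies $x^M=1$;*
- **T2)** *$g=1$ in $P$ if and only if $u_g=1$ in $F_2(w)$;*
- **T3)** *the identity $wu_g=1$ is equivalent to the pair of identities $w=1$, $u_g=1$.*

The proof of the Main Theorem is elementary, and the theory of Burnside groups enters C1) only through Kharlampovich's theorem. The next remark shows that infinite finitely generated groups of finite exponent cannot be avoided. In particular, no soluble variety can serve as a periodic example.

**Observation.** *A finitely based locally finite variety $\mathfrak V$ has solvable identity problem.*

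**Proof.** The group $F_r(\mathfrak V)$ is finite, so finitely many values of the basic identities suffice to present it. Run coset enumeration in parallel on all finite sets of such values until a finite group appears. Its quotient by the verbal subgroup corresponding to $\mathfrak V$ is $F_r(\mathfrak V)$, and any identity in $r$ variables can be checked there. ∎

The corollaries are derived in Section 2, and the Main Theorem is proved in Section 3. The proof has two parts. We first construct a word whose value, in a suitable group of finite exponent, records the normal closure of its arguments. This turns defining relations into identities. We then pack any finite basis of a periodic variety into one word in two variables.

Three ingredients have earlier sources. Prescribing the values of a word built from fourth powers is Kleiman's method [Kl79], [Kl84], and Lemma 1 is the form of it that we need. Storing a tuple in one element of a wreath product, at positions with distinct differences, goes back to B. H. Neumann and H. Neumann [NN59]. We also substitute a law of a quotient for the variables of a word, so that its arguments fall into a normal subgroup where the word is under control. This device is used for equations in [KM17] and [Mazh18].

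Our notation is as follows. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. A *commutator word* is an element of the derived subgroup of a free group. The subgroup of $G$ generated by all $k$th powers is $G^k$. A cyclic group of order $k$ generated by $x$ is $\langle x\rangle_k$, and $A\wr B$ is the regular wreath product. Elementary abelian $2$-groups are treated as vector spaces over $\mathbb F_2$.

## 2. Corollaries

Throughout this section, $P$ is the group from Kharlampovich's theorem, and $w$, $M$, $u_g$ are given by the Main Theorem.

**Corollary 1.** *The variety defined by $w(x,y)=1$ is periodic, and its free group of rank two has unsolvable word problem.*

**Proof.** The variety is periodic by T1). By T2), a solution of the word problem in $F_2(w)$ would give one in $P$. ∎

**Corollary 2.** *There is no algorithm that, given a word $w'(x,y)$, decides whether the identities $w'=1$ and $w=1$ are equivalent, or whether $F_2(w')\simeq F_2(w)$. This remains true if the input is restricted to identities implying $x^M=1$.*

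**Proof.** Take $w'=wu_g$. By T3) and T1), this identity implies $x^M=1$. If $g=1$ in $P$, then $w'=1$ and $w=1$ are equivalent by T2) and T3), and the two groups coincide. If $g\ne1$ in $P$, then $u_g=1$ is an identity of $F_2(w')$ but not of $F_2(w)$. In this case the identities are inequivalent and the groups are not isomorphic. ∎

The number of variables in Corollary 2 is the least possible, since $x^i=1$ and $x^j=1$ are equivalent exactly when $|i|=|j|$.

**Corollary 3.** *There is a variety of semigroups that consists of periodic groups, is defined by three identities in two variables, and has unsolvable identity problem.*

**Proof.** For a group word $u$, let $u^+$ be obtained by replacing $x^{-1}$ and $y^{-1}$ with $x^{M-1}$ and $y^{M-1}$. The semigroups satisfying
$$x^My=y,\qquad yx^M=y,\qquad w^+x=x$$
are exactly the groups satisfying $w=1$. By T2), they all satisfy $u_g^+x=x$ if and only if $g=1$ in $P$. ∎

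## 3. Proof of the Main Theorem

We begin with the fact that fourth powers in a free group can be assigned arbitrary values depending on the class of the element modulo squares.

**Lemma 1.** *Let $R$ be a free group, and let $\bar g$ denote the image of $g\in R$ in $L=R/R^2$. Let $Z$ be an elementary abelian $2$-group and $b\colon L\to Z$ any map with $b(0)=0$. Then there is a unique homomorphism $\beta\colon R^4\to Z$ such that $\beta(g^4)=b(\bar g)$ for all $g\in R$.*

**Proof.** Uniqueness is clear. For existence, it suffices to construct, for each $\gamma\in L\setminus\{0\}$, a homomorphism $\beta_\gamma\colon R^4\to\mathbb F_2$ such that $\beta_\gamma(g^4)=1$ exactly when $\bar g=\gamma$. We can then put $\beta(h)=\sum_\gamma\beta_\gamma(h)\,b(\gamma)$. This sum is finite because $h$ is a product of finitely many fourth powers.

Fix $\gamma$. Let $C$ be the group with generators $z$ and $e_u$ ($u\in L$) and the following relations:

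- all generators have square $1$, and $z$ is central;
- $[e_u,e_{u'}]=z$ if $u+u'=\gamma$, and $[e_u,e_{u'}]=1$ otherwise.

This is the central product of dihedral groups of order $8$, one for each pair $\{u,u+\gamma\}$. In particular, $z\ne1$. We identify $C/\langle z\rangle$ with the space of finitely supported functions $L\to\mathbb F_2$. If $c\in C$ has image $\varphi$, then
$$c^2=z^{\kappa(\varphi)},\qquad\text{where}\quad \kappa(\varphi)=\sum_{\{u,\,u+\gamma\}}\varphi(u)\varphi(u+\gamma).$$

The group $L$ acts on $C$ by translating indices. Consider an element $c\lambda\in C\rtimes L$, where $c$ has image $\varphi$. Its square lies in $C$ and has image $\psi(u)=\varphi(u)+\varphi(u+\lambda)$. Hence $(c\lambda)^4=z^{\kappa(\psi)}$. There are three cases.

- If $\lambda=0$, then $\psi=0$ and $\kappa(\psi)=0$.
- If $\lambda\notin\{0,\gamma\}$, then translation by $\lambda$ preserves $\psi$ and acts on the pairs $\{u,u+\gamma\}$ as an involution without fixed points. The terms of $\kappa(\psi)$ cancel in twos, so $\kappa(\psi)=0$.
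- If $\lambda=\gamma$, then the pair $\{u,u+\gamma\}$ contributes $\varphi(u)+\varphi(u+\gamma)$. So $\kappa(\psi)=\sum_u\varphi(u)$.

The map $c\lambda\mapsto\sum_u\varphi(u)$ is a homomorphism $C\rtimes L\to\mathbb F_2$. Choose a linear function $\varepsilon\colon L\to\mathbb F_2$ with $\varepsilon(\gamma)=1$. Define a homomorphism $R\to C\rtimes L$ by sending each free generator $s$ to $e_0^{\varepsilon(\bar s)}\,\bar s$. The image $c\lambda$ of any $g\in R$ then satisfies $\lambda=\bar g$ and $\sum_u\varphi(u)=\varepsilon(\bar g)$. Therefore $g^4$ is mapped to $z$ if $\bar g=\gamma$, and to $1$ otherwise. The restriction of this homomorphism to $R^4$ gives $\beta_\gamma$. ∎

Now let $P$ be presented in $\mathfrak B_e$ by generators $a_1,\dots,a_d$ and relators $f_1,\dots,f_k$. Choose an odd prime $\ell>k+1$ not dividing $e$, and an integer $\mu$ with $\mu\equiv1\pmod e$ and $\mu\equiv0\pmod\ell$. Define the word
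$$W(x_1,\dots,x_{k+1};z,t)=\left(\prod_{j=0}^{k+1}\Big(\alpha^{\,x_j^{\mu}\theta^{\,j}}\Big)^{4}\right)^{4},\qquad\text{where } x_0=1,\quad\theta=t^e,\quad\alpha=[z^{e\ell},\theta].$$
Let $\mathfrak V_P$ be the variety defined by the following identities, in which $s$ is one more variable:
$$
\begin{aligned}
x^{32e\ell}&=1,\\
W(x_1,\dots,x_k,\;x_{k+1}x_j^{\,s};z,t)&=W(x_1,\dots,x_k,x_{k+1};z,t),\qquad j=1,\dots,k,\\
W(x_1,\dots,x_k,\;x_{k+1}s^{e};z,t)&=W(x_1,\dots,x_k,x_{k+1};z,t).
\end{aligned}\tag{1}
$$
Let $F$ be the free group with basis $a_1,\dots,a_d,a,\tau$. For a word $g(a_1,\dots,a_d)$ put
$$U_g=W(f_1,\dots,f_k,g;a,\tau)\;W(f_1,\dots,f_k,1;a,\tau)^{-1}\in F.$$

Together with Kharlampovich's theorem, the next lemma already answers Q1).

**Lemma 2.** *We have $g=1$ in $P$ if and only if $U_g=1$ in $F_{d+2}(\mathfrak V_P)$.*

**Proof.** Suppose that $g=1$ in $P$. Then $g$ is freely equal to a product of $e$th powers and conjugates of the words $f_j^{\pm1}$. By (1), multiplying the $(k+1)$st argument of $W(f_1,\dots,f_k,\,\cdot\,;a,\tau)$ on the right by such a factor does not change its value. Hence $U_g=1$ in $F_{d+2}(\mathfrak V_P)$.

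For the converse, we construct a quotient $G_0\in\mathfrak V_P$ of $F$ in which $U_g\neq1$ whenever $g\ne1$ in $P$.

*The group.* Let $B$ be the free group of $\mathfrak B_e$ on $a_1,\dots,a_d,a$, and put $Q=B\times\langle\tau\rangle_\ell$. Let $R$ be the kernel of the natural map $F\to Q$. Conjugation makes $L=R/R^2$ a $Q$-module. Let $\Delta$ be the space of finite subsets of $L\setminus\{0\}$, with symmetric difference as addition. Put $R_1=R^4$. Lemma 1 gives a homomorphism
$$\beta_1\colon R_1\to\Delta,\qquad \beta_1(h^4)=\{\bar h\}\setminus\{0\}\quad(h\in R).$$
It is $F$-equivariant, since it is so on fourth powers.

For a non-empty $\Sigma\in\Delta$, let $N(\Sigma)$ be the normal closure in $Q$ of the set
$$\{c\in Q\mid \Sigma^c\cap\Sigma\ne\varnothing\}.$$
Note that $N(\Sigma^c)=N(\Sigma)$ for all $c\in Q$. Let $Z$ be the vector space over $\mathbb F_2$ with a basis of symbols $[N]$, one for each normal subgroup $N$ of $Q$. Put $b(\varnothing)=0$ and $b(\Sigma)=[N(\Sigma)]$ for $\Sigma\neq\varnothing$.

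The group $R_1$ is free, and $\beta_1$ vanishes on $R_1^2$. A second application of Lemma 1 therefore gives a homomorphism
$$\beta_2\colon R_1^4\to Z,\qquad \beta_2(h^4)=b(\beta_1(h))\quad(h\in R_1).$$
It is invariant under conjugation by $F$, so $\ker\beta_2$ is normal in $F$. Put $G_0=F/\ker\beta_2$. For any $x\in F$ we have $x^{e\ell}\in R$ and $x^{16e\ell}\in R_1^4$. Thus $G_0$ satisfies $x^{32e\ell}=1$.

*The values of $W$.* Substitute arbitrary elements of $F$ for the variables of $W$. Then $\alpha\in R$ and $W\in R_1^4$, so the image of $W$ in $G_0$ is determined by $\beta_2(W)$. The image of $\theta$ in $Q$ lies in $\langle\tau\rangle$. We have $\bar\alpha=\omega+\omega^\theta$, where $\omega\in L$ is the image of $z^{e\ell}$.

If $\bar\alpha=0$, then $\beta_2(W)=0$ for all $x_1,\dots,x_{k+1}$.

Suppose that $\bar\alpha\ne0$. Then the image of $\theta$ generates $\langle\tau\rangle$. Moreover, $\bar\alpha^\theta\ne\bar\alpha$. Otherwise $\omega^{\theta^2}=\omega$, and since $\ell$ is odd this gives $\omega^\theta=\omega$ and $\bar\alpha=0$. Consequently, the stabilizer $S$ of $\bar\alpha$ in $Q$ does not contain $\tau$. The $e$th power of any element of $Q\setminus B$ generates $\langle\tau\rangle$, so $S\subseteq B$.

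Let $c_j\in Q$ be the image of $x_j^\mu\theta^j$. Its $B$-component equals the $B$-component $\tilde x_j$ of the image of $x_j$, and its $\langle\tau\rangle$-component is the image of $\theta^j$. Since $\ell>k+1$, the elements $c_0=1,c_1,\dots,c_{k+1}$ lie in distinct cosets of $B$. Hence the vectors $\bar\alpha^{c_j}$ are distinct, and $\beta_1$ maps the product inside the outer parentheses of $W$ to
$$\Sigma=\{\bar\alpha^{c_0},\dots,\bar\alpha^{c_{k+1}}\}.$$
The set of $c\in Q$ with $\Sigma^c\cap\Sigma\neq\varnothing$ is $\bigcup_{i,j}c_i^{-1}Sc_j$. Both components of $c_j$ are powers of $c_j$, because $e$ and $\ell$ are coprime. We conclude that
$$\beta_2(W)=[N],\quad\text{where $N$ is the normal closure of } S\cup\{\tau,\tilde x_1,\dots,\tilde x_{k+1}\}\text{ in }Q.\tag{2}$$

Both $\bar\alpha$ and $S$ depend only on $z$ and $t$. The subgroup $N$ does not change when $x_{k+1}$ is replaced with $x_{k+1}x_j^s$ ($j\le k$) or with $x_{k+1}s^e$. Hence $G_0$ satisfies all the identities (1).

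*The element $U_g$.* Now take $z=a$ and $t=\tau$. Identify $L$ with the space of $1$-cycles over $\mathbb F_2$ of the Cayley graph of $Q$ with respect to the basis of $F$. An element $c\in Q$ acts on it as left translation by $c^{-1}$. Since $\ell$ is odd, $\omega$ is the cycle of $a$-edges with vertex set $\langle a\rangle$. So $\bar\alpha$ is the sum of two disjoint cycles, with vertex set $\langle a\rangle\cup\tau^{-e}\langle a\rangle$. In particular, $\bar\alpha\ne0$. Its stabilizer $S$ preserves this vertex set, and hence $S\subseteq\langle a,\tau\rangle$.

Let $N_g$ and $N_1$ be the normal subgroups given by (2) for the arguments $(f_1,\dots,f_k,g)$ and $(f_1,\dots,f_k,1)$. Then $N_g$ contains the image of $g$. On the other hand, $N_1$ lies in the kernel of the natural map $Q\to P$ that kills $a$ and $\tau$. If $g\ne1$ in $P$, it follows that $N_g\ne N_1$. Then $\beta_2(U_g)=[N_g]+[N_1]\ne0$, so $U_g\ne1$ in $G_0$. ∎

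It remains to pass to one identity in two variables. This step applies to any variety $\mathfrak V$ defined by an identity $x^n=1$, $n\ge 2$, and finitely many commutator words.

The commutator word $(x_1x_2)^nx_2^{-n}x_1^{-n}$ is a law of $\mathfrak V$. Add it to the list, write the commutator words of the list in pairwise disjoint sets of variables, and let $v(x_1,\dots,x_s)$ be their product. Each factor is recovered from $v$ by setting the other variables equal to $1$.

Fix a rank $r\ge1$ and put $K=2^{s+1}$. Using Dirichlet's theorem, choose distinct primes $p,q,m$ not dividing $n$ such that
$$q\equiv1\pmod p,\qquad q>K,\qquad m>K+r.$$
Put $M=mnpq$ and $w=w_1w_2w_3$, where
$$
\begin{aligned}
w_1(x,y)&=(x^my^m)^{npq},\\
w_2(x,y)&=\big[x^{mnq},\,(x^{mnp})^{y^m}\big],\\
w_3(x,y)&=v\big(X^{Y^{2}},X^{Y^{4}},\dots,X^{Y^{2^s}}\big),\qquad X=x^{mpq},\quad Y=y^{npq}.
\end{aligned}
$$

For each $i\in\{m,n,p,q\}$ fix an integer $\varepsilon_i$ congruent to $1$ modulo $i$ and to $0$ modulo $M/i$, and write $x_{(i)}=x^{\varepsilon_i}$. In a group of exponent dividing $M$ we have $x=x_{(m)}x_{(n)}x_{(p)}x_{(q)}$, and the order of $x_{(i)}$ divides $i$. Finally, put $\zeta=y_{(m)}$ and
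$$h_j(x,y)=\Big[x_{(n)}^{\,\zeta^{-K-j}},\;x_{(p)},\;x_{(q)}^{\,\zeta^{-1}},\;x_{(q)}^{\,\zeta^{-2}},\;\dots,\;x_{(q)}^{\,\zeta^{-K}}\Big]_{(n)},\qquad j=1,\dots,r.$$

**Lemma 3.** *Let $u(x,y)$ be any word in $h_1,\dots,h_r$, possibly the empty one. Then the identity $wu=1$ implies $x^M=1$ and is equivalent to the system of identities $w_1=w_2=w_3=u=1$.*

**Proof.** The system clearly implies $wu=1$. Conversely, let a group $G$ satisfy $wu=1$. Note that all the $h_j$, and hence $u$, vanish whenever $\zeta=1$ or $x_{(p)}=1$.

Put $y=1$. Then $w_2=u=1$. Also $w_3=v(X,\dots,X)=1$, because $v$ is a commutator word. What remains is $x^M=1$.

Replace $(x,y)$ with $(x_{(n)},y_{(m)})$. This makes $w_1$, $w_2$ and $u$ trivial and leaves $w_3$ unchanged. Hence $w_3=1$ is an identity of $G$.

Replace $(x,y)$ with $(x,yy_{(m)}^{-1})$. This makes $u$ trivial and leaves $w_1$ and $w_2$ unchanged. Hence $w_1w_2=1$ is an identity of $G$.

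Let $A=\{g\in G\mid g^{npq}=1\}$. This is also the set of all $m$th powers in $G$. If $x_{(p)}=1$ or $x_{(q)}=1$, then $w_2(x,y)=1$ for all $y$. In that case $w_1(x,y)=1$ for all $y$, which means that $x^mA\subseteq A$. An arbitrary $x$ is the product of the commuting elements $x_{(p)}$ and $xx_{(p)}^{-1}$, and both are of this kind. Therefore $x^mA\subseteq A$ for every $x$, so $w_1=1$ is an identity of $G$. The identities $w_2=1$ and $u=1$ follow. ∎

**Lemma 4.** *If $G$ satisfies $w=1$ and $x,y\in G$, then the subgroup $\langle h_1(x,y),\dots,h_r(x,y)\rangle$ belongs to $\mathfrak V$.*

**Proof.** By Lemma 3, $G$ satisfies $w_1=w_2=w_3=1$. The first identity says that the set $A$ of $m$th powers is a normal subgroup of $G$. It contains $x_{(n)}$, $x_{(p)}$ and $x_{(q)}$.

Let $A_p$ and $A_q$ be the normal closures in $A$ of $x_{(p)}$ and $x_{(q)}$. We have $\langle x^{mnq}\rangle=\langle x_{(p)}\rangle$ and $\langle x^{mnp}\rangle=\langle x_{(q)}\rangle$, so the identity $w_2=1$ gives $[A_p,A_q]=1$. Put
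$$H=A_p\cap A_q^{\zeta^{-1}}\cap\dots\cap A_q^{\zeta^{-K}}.$$
For $1\le i\le K$ we have $H^{\zeta^i}\subseteq A_q$. Therefore
$$[H^{\zeta^i},H^{\zeta^j}]=1\qquad\text{whenever }0<|i-j|\le K.\tag{3}$$

Each of the subgroups whose intersection is $H$ is normal in $A$ and contains an entry of the commutator defining $h_j$. All the entries lie in $A$. Hence every $h_j$ lies in the set
$$H_n=\{h\in H\mid h^n=1\}.$$

We claim that $v(g_1,\dots,g_s)=1$ for all $g_1,\dots,g_s\in H_n$. Put
$$b=\prod_{j=1}^{s}g_j^{\,\zeta^{-2^j}}.$$
The factors commute by (3), so $b^n=1$, and $b$ is an $mpq$th power. Similarly, $\zeta$ is an $npq$th power. The identity $w_3=1$ now yields
$$v\big(b^{\zeta^2},b^{\zeta^4},\dots,b^{\zeta^{2^s}}\big)=1,\qquad\text{where}\quad b^{\zeta^{2^i}}=\prod_{j=1}^s g_j^{\,\zeta^{2^i-2^j}}.\tag{4}$$

By (3), multiplication is a homomorphism to $G$ from the external direct product of the groups $H^{\zeta^c}$, $|c|<2^s$. So we may evaluate (4) separately for each $c$ and multiply the results.

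- For $c=0$ the result is $v(g_1,\dots,g_s)$.
- A non-zero $c$ has at most one representation as $2^i-2^j$. So at most one argument of $v$ is non-trivial in this component. Since $v$ is a commutator word, the result is $1$.

This proves the claim.

The factor $(x_1x_2)^nx_2^{-n}x_1^{-n}$ of $v$ now shows that $H_n$ is a subgroup. The other factors show that $H_n\in\mathfrak V$. ∎

**Lemma 5.** *The elements $h_1,\dots,h_r$ of $F_2(w)$ form a basis of a subgroup isomorphic to $F_r(\mathfrak V)$.*

**Proof.** Let $E=F_r(\mathfrak V)$ have basis $\xi_1,\dots,\xi_r$. By Lemma 4, it suffices to find a homomorphism $\langle h_1,\dots,h_r\rangle\to E$ sending each $h_j$ to $\xi_j^{-1}$.

Let $D=\langle\rho\rangle_q\rtimes\langle\sigma\rangle_p$ be the non-abelian group of order $pq$. Each of its elements has order $1$, $p$ or $q$. Hence each element $g$ of $E\wr D$ satisfies $g^{np}=1$ or $g^{nq}=1$. Consider
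$$G=(E\wr D)\wr\langle\eta\rangle_m.$$
Let $A$ be the base group of the outer wreath product. We write its elements as $g=(g_0,\dots,g_{m-1})$, numbering the coordinates so that the $0$th coordinate of $g^{\eta^{-i}}$ is $g_i$. Let $N\subseteq A$ be the direct product of all the copies of $E$. Then $N$ is normal in $G$ and belongs to $\mathfrak V$.

We check that $G$ satisfies $w=1$.

- All $m$th powers lie in $A$, whose exponent divides $npq$. Hence $w_1=1$.
- In each coordinate, at least one of the elements $(x^m)^{nq}$ and $(x^m)^{np}$ is trivial. This remains true after conjugating the second by $y^m\in A$. Hence $w_2=1$.
- The element $x^{mpq}$ and all its conjugates lie in $N$. Hence $w_3=1$.

Identify $E$ with its copy in $E\wr D$ indexed by $1\in D$. Define a homomorphism $F_2(w)\to G$ by
$$x\mapsto(\sigma,\underbrace{\rho,\dots,\rho}_{K},\xi_1,\dots,\xi_r,1,\dots,1)\in A,\qquad y\mapsto\eta.$$
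There is room for these coordinates because $m>K+r$.

The image of $x_{(n)}$ lies in $N$. So the image of the commutator defining $h_j$ also lies in $N$, and it coincides with the image of $h_j$. Its $0$th coordinate is
$$[\xi_j,\sigma,\underbrace{\rho,\dots,\rho}_{K}]=\xi_j^{\,(\sigma-1)(\rho-1)^K},$$
where we use module notation in the abelian group generated by the $D$-conjugates of $\xi_j$. Since $K$ is even and $K<q$, the coefficient of $1$ in $(\sigma-1)(\rho-1)^K\in\mathbb ZD$ is $-1$.

Now project $N$ onto the copy of $E$ indexed by $1\in D$ in the $0$th coordinate. This sends the image of $h_j$ to $\xi_j^{-1}$, as required. ∎

**Proof of the Main Theorem.** The word $W$ is a commutator word, because $\alpha$ is. So by (1), the variety $\mathfrak V_P$ is defined by $x^{32e\ell}=1$ and finitely many commutator words. Apply the construction preceding Lemma 3 with $\mathfrak V=\mathfrak V_P$, $n=32e\ell$ and $r=d+2$. We obtain $M$, $w$ and $h_1,\dots,h_{d+2}$, none of which depends on $g$. Put
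$$u_g(x,y)=U_g\big(h_1(x,y),\dots,h_{d+2}(x,y)\big).$$
This word is computed from $g$ by substitution into fixed words.

Properties T1) and T3) follow from Lemma 3. By Lemma 5, $u_g=1$ in $F_2(w)$ if and only if $U_g=1$ in $F_{d+2}(\mathfrak V_P)$. By Lemma 2, this holds if and only if $g=1$ in $P$. This proves T2). ∎
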